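\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\title{Extremal expander graphs without linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nozaki (2015) showed by linear programming that a connected $k$-regular graph with $d+1$ distinct eigenvalues and girth at least $2d$ minimizes the second-largest eigenvalue among the $k$-regular graphs of its order. In this paper, we prove this theorem from the Rayleigh principle and a count of edges. We expand a test vector in the characteristic vectors of the balls around one vertex. Its Rayleigh quotient is then described by a $d\times d$ matrix, and every entry of this matrix is smallest when the balls are those of the regular tree. No orthogonal polynomials are needed. The same argument gives the case of equality and the spectral Moore bound of Cioab\u{a}, Koolen, Nozaki, and Vermette.
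\end{abstract}

\section{Introduction}

Nozaki \cite{N15} introduced a linear programming bound for regular graphs, and applied it to find graphs with the largest possible spectral gap. A $k$-regular graph is called an {\it extremal expander} if no $k$-regular graph of the same order has a smaller second-largest eigenvalue. The key theorem of that paper \cite[Theorem~5]{N15} says that a connected regular graph with $d+1$ distinct eigenvalues and girth $g\geq 2d$ is an extremal expander. It applies for instance to the Moore graphs, the incidence graphs of projective planes, and the connected triangle-free strongly regular graphs.

The proof in \cite{N15} applies the linear programming bound to a polynomial of degree $2d-1$. The bound rests on Singleton's interpretation \cite{S66} of the orthogonal polynomials of the regular tree as counting non-backtracking walks. The main task is to show that the chosen polynomial has positive coefficients in this basis. This requires a second family of orthogonal polynomials, a positivity theorem of Cohn and Kumar \cite[Theorem~3.1]{CK07}, and the non-negativity of the linearization coefficients of the first family. An analysis of equality in the bound then finishes the proof. Cioab\u{a}, Koolen, Nozaki, and Vermette \cite{CKNV16} used the same ingredients to bound the order of a regular graph with given degree and second-largest eigenvalue. Their result is known as the {\it spectral Moore bound}; see \cite{C20,CGNX25,G26} for later developments. All the proofs of these two results that we know go through linear programming.

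There is an older and more elementary way to bound the second-largest eigenvalue from below. One takes a test vector that depends only on the distance from a root, and uses that the spheres around the root grow no faster than in the tree. This is the method of Nilli \cite{Ni91,Ni04} and Friedman \cite{F93} for the Alon--Boppana bound, and it is a discrete analogue of Cheng's comparison theorem \cite{Ch75}. Friedman and Tillich \cite{FT05} gave bounds of Alon--Boppana type in terms of the order. Exoo, Kolokolnikov, Janssen, and Salamon \cite{EKJS23} used such test vectors to obtain attainable bounds in terms of the diameter or the girth.

We follow this method, and describe the test vector by its increments from one sphere to the next. This change of variables is familiar from Hardy inequalities for birth and death chains \cite{M99,Ch10}. Our observation is that, after a suitable scaling of the increments, the comparison with the tree holds {\it entry by entry}. Hence it is enough to replace the increments by their absolute values, and we need no information on the signs of an eigenvector or on the zeros of a polynomial.

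In the present paper, we prove this comparison in Section~\ref{sec:2}, and deduce Nozaki's theorem in Section~\ref{sec:3}. The complete proof consists of Theorems~\ref{thm:form}, \ref{thm:comp}, and~\ref{thm:main}, and it assumes only the spectral theorem for real symmetric matrices. The linear programming bound itself is neither used nor reproved. As a by-product, the competing graph may be any graph of maximum degree at most $k$ with at least as many vertices. Theorems~\ref{thm:equal} and~\ref{thm:moore} are supplements, which recover the case of equality and the spectral Moore bound.

\section{Test vector method} \label{sec:2}

In this section, we compute the Rayleigh quotient of a combination of concentric balls, and compare it with that in a tree. All graphs are simple, and they are finite except for the $k$-regular tree $T_k$. We fix integers $k\geq 2$ and $d\geq 1$. Nothing is lost by this, since a connected regular graph of degree at most $1$ is $K_1$ or $K_2$, and it is the only graph with its degree and order.

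Let $H=(V,E)$ be a graph with $n\geq 2$ vertices. We write $\one_U$ for the characteristic vector of $U\subset V$, and $\one=\one_V$. For $f\in\mathbb{R}^V$ with mean value $\bar f$, put
\[
\cE(f)=\sum_{\{y,z\}\in E}(f(y)-f(z))^2,\qquad
\cV(f)=\sum_{y\in V}(f(y)-\bar f)^2=f^\top f-\frac{(\one^\top f)^2}{n}.
\]
Then $\cE(f)=f^\top\bs{L}f$, where $\bs{L}$ is the Laplacian matrix of $H$. Let $\mu(H)\geq 0$ be the least eigenvalue of $\bs{L}$ on $\one^\perp$. It is zero exactly when $H$ is disconnected. If $H$ is $k$-regular, then its second-largest eigenvalue is $k-\mu(H)$. The Rayleigh principle says that
\begin{equation} \label{eq:ray}
\mu(H)\cV(f)\leq\cE(f),
\end{equation}
with equality if and only if $\bs{L}f=\mu(H)(f-\bar f\one)$.

Fix a vertex $o$ of $H$. Let $S_i$ and $B_i$ be the sets of vertices at distance exactly $i$ and at most $i$ from $o$, respectively. Put $s_i=|S_i|$ and $b_i=|B_i|$, and let $e_i$ be the number of edges leaving $B_i$.

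\begin{theorem} \label{thm:form}
Suppose $e_0,\ldots,e_{d-1}>0$. For $x=(x_0,\ldots,x_{d-1})^\top\in\mathbb{R}^d$, put
\[
f_x=\sum_{i=0}^{d-1}\frac{x_i}{\sqrt{e_i}}\one_{B_i}.
\]
Then $\cE(f_x)=x^\top x$ and $\cV(f_x)=x^\top\bs{M}(H,o)x$, where $\bs{M}(H,o)$ is the symmetric matrix with
\begin{equation} \label{eq:M}
\bs{M}(H,o)_{ij}=\frac{b_i}{\sqrt{e_ie_j}}\left(1-\frac{b_j}{n}\right)\qquad(0\leq i\leq j\leq d-1).
\end{equation}
\end{theorem}
\begin{proof}
An edge leaving $B_i$ joins $S_i$ to $S_{i+1}$, so it leaves no other ball. For $i\leq d-1$, each of these $e_i$ edges therefore contributes $x_i^2/e_i$ to $\cE(f_x)$, and all remaining edges contribute $0$. The formula for $\cV(f_x)$ follows from $\one^\top\one_{B_i}=b_i$ and $\one_{B_i}^\top\one_{B_j}=b_i$ for $i\leq j$.
\end{proof}

Let $\sigma_i$, $\beta_i$, $\varepsilon_i$ be the values of $s_i$, $b_i$, $e_i$ in $T_k$, namely
\[
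\sigma_0=1,\qquad \varepsilon_i=\sigma_{i+1}=k(k-1)^i,\qquad \beta_i=\sigma_0+\cdots+\sigma_i.
\]
For a real number $v>\beta_{d-1}$, let $\bs{M}_v$ be the matrix given by \eqref{eq:M} with $\beta_i$, $\varepsilon_i$, $v$ in place of $b_i$, $e_i$, $n$. Its entries are positive.

\begin{theorem} \label{thm:comp}
Let $H$ be a connected graph of maximum degree at most $k$ with $n\geq v>\beta_{d-1}$ vertices, and let $o$ be any vertex. Then $e_0,\ldots,e_{d-1}>0$, and $\bs{M}(H,o)\geq\bs{M}_v$ entrywise. If $n>v$, then the inequality is strict in every entry.
\end{theorem}
\begin{proof}
For $i\geq 1$, every vertex of $S_i$ has a neighbor in $S_{i-1}$. Thus
\begin{equation} \label{eq:growth}
e_0\leq ks_0,\qquad s_i\leq e_{i-1},\qquad e_i\leq(k-1)s_i\qquad(1\leq i\leq d-1),
\end{equation}
and in $T_k$ these are all equalities. In other words, at each step the sequence $1=s_0,e_0,s_1,e_1,\ldots$ grows by at most the same factor as in $T_k$.

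Let $i\leq j\leq d-1$. First we obtain $b_j\leq\beta_j<n$, so $e_j>0$ because $H$ is connected. Next we obtain $s_l/e_j\geq\sigma_l/\varepsilon_j$ for each $l\leq j$, and the sum over $l\leq i$ gives $b_i/e_j\geq\beta_i/\varepsilon_j$. In particular $b_i/e_i\geq\beta_i/\varepsilon_i$. Therefore each of the three factors in
\[
\bs{M}(H,o)_{ij}=\sqrt{\frac{b_i}{e_i}}\cdot\sqrt{\frac{b_i}{e_j}}\cdot\left(1-\frac{b_j}{n}\right)
\]
is at least the corresponding factor of $(\bs{M}_v)_{ij}$. The last factor is strictly larger if $n>v$.
\end{proof}

\section{Maximizing the spectral gap} \label{sec:3}

We now prove the main theorem. Its last assertion is \cite[Theorem~5]{N15}.

\begin{theorem} \label{thm:main}
Suppose that a connected $k$-regular graph $G$ has $v$ vertices, exactly $d+1$ distinct eigenvalues, and girth $g\geq 2d$. Then $\mu(H)\leq\mu(G)$ for every graph $H$ of maximum degree at most $k$ with at least $v$ vertices. In particular, $G$ is an extremal expander.
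\end{theorem}
\begin{proof}
Let $k=\tau_0>\tau_1>\cdots>\tau_d$ be the distinct eigenvalues of the adjacency matrix $\bs{A}$ of $G$. Choose a vertex $o$ at which some $\tau_1$-eigenvector is non-zero, and put
\[
f=\prod_{i=2}^{d}(\bs{A}-\tau_i\bs{I})\,\one_{\{o\}},
\]
where the product is $\bs{I}$ if $d=1$. The product annihilates the eigenspaces of $\tau_2,\ldots,\tau_d$, and acts on that of $\tau_1$ by a non-zero scalar. So $f$ is a constant vector plus a non-zero $\tau_1$-eigenvector, and hence $\cE(f)=\mu(G)\cV(f)>0$.

The ball $B_{d-1}$ around $o$ induces a tree, because an edge inside it that is not in a breadth-first search tree would close a cycle of length at most $2d-1$. Since $G$ is $k$-regular, this ball is a copy of the ball in $T_k$, and $b_i=\beta_i$, $e_i=\varepsilon_i$ for $i\leq d-1$. As $e_{d-1}>0$, we have $v>\beta_{d-1}$, and $\bs{M}(G,o)=\bs{M}_v$. For $m\leq d-1$, the entries of $\bs{A}^m\one_{\{o\}}$ count walks from $o$ that stay in this tree. By the symmetry of the tree, $f$ is constant on each of $S_0,\ldots,S_{d-1}$, and it is zero elsewhere. Thus $f=f_x$ for some $x\in\mathbb{R}^d$, and Theorem~\ref{thm:form} gives
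\begin{equation} \label{eq:G}
x^\top x=\mu(G)\,x^\top\bs{M}_vx>0.
\end{equation}

We may assume that $H$ is connected, since otherwise $\mu(H)=0$. Let $o'$ be any vertex of $H$, and put $|x|=(|x_0|,\ldots,|x_{d-1}|)^\top$. We apply Theorem~\ref{thm:comp}, and then \eqref{eq:ray} and Theorem~\ref{thm:form} to the vector $f_{|x|}$ on $(H,o')$. This yields
\begin{equation} \label{eq:H}
\mu(H)\,x^\top\bs{M}_vx\leq\mu(H)\,|x|^\top\bs{M}(H,o')|x|\leq x^\top x.
\end{equation}
From \eqref{eq:G} and \eqref{eq:H}, we have $\mu(H)\leq\mu(G)$.
\end{proof}

\begin{remark}
The odd graph of degree $4$ has $35$ vertices, girth $6$, and distinct eigenvalues $4,2,-1,-3$. Here $f$ takes the values $7,4,1,0$ on spheres of sizes $1,4,12,18$. Thus $\cE(f)=180$, $\cV(f)=90$, and $x=6(1,\sqrt3,1)^\top$. On any connected graph $H$ of maximum degree at most $4$ with at least $35$ vertices, the vector
\[
\frac{\one_{B_0}}{\sqrt{e_0}}+\frac{\sqrt3\,\one_{B_1}}{\sqrt{e_1}}+\frac{\one_{B_2}}{\sqrt{e_2}}
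\]
around any vertex shows $\mu(H)\leq 2$.
\end{remark}

The graphs attaining equality can be read off from \eqref{eq:H}. For regular $H$, the following is contained in \cite[Theorem~6]{N15} and \cite[Theorem~2.3]{CKNV16}. The graphs that appear are the {\it Moore polygons} of \cite{DG81}.

\begin{theorem} \label{thm:equal}
In Theorem~\ref{thm:main}, we have $\mu(H)=\mu(G)$ if and only if $H$ is distance-regular of diameter $d$ with intersection array $\{k,k-1,\ldots,k-1;1,\ldots,1,c\}$, where $c=\varepsilon_{d-1}/(v-\beta_{d-1})$.
\end{theorem}
\begin{proof}
We keep the notation of the previous proof. The polynomial defining $f$ is monic of degree $d-1$. Hence $f=1$ at distance $d-1$ from $o$, and $x_{d-1}\neq 0$.

Suppose $\mu(H)=\mu(G)$. Then $H$ is connected, and both inequalities in \eqref{eq:H} are equalities for every $o'$. The first inequality holds term by term, so $\bs{M}(H,o')$ and $\bs{M}_v$ have the same last diagonal entry. By the proof of Theorem~\ref{thm:comp}, $H$ has $v$ vertices and satisfies $s_0/e_{d-1}=\sigma_0/\varepsilon_{d-1}$. This forces equality throughout \eqref{eq:growth}. Since $o'$ is arbitrary, $H$ is $k$-regular. Moreover, for $1\leq i\leq d-1$, each vertex of $S_i$ has one neighbor in $S_{i-1}$ and $k-1$ neighbors in $S_{i+1}$.

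By the second equality, $h=f_{|x|}$ satisfies $\bs{L}h=\mu(H)(h-\bar h\one)$ on $H$. At a vertex $y\notin B_{d-1}$ with $c(y)$ neighbors in $S_{d-1}$, this reads
\[
c(y)\frac{|x_{d-1}|}{\sqrt{\varepsilon_{d-1}}}=\mu(H)\bar h>0.
\]
Thus $y\in S_d$, and $c(y)$ does not depend on $y$. Counting the edges leaving $B_{d-1}$ gives $c(y)=c$. Therefore $H$ is distance-regular with the stated array.

In particular, $G$ itself has this array. The converse follows because the intersection array of a distance-regular graph determines its spectrum \cite[Section~4.1]{BCN89}.
\end{proof}

The graph $G$ was needed only to supply a vector $x$ satisfying \eqref{eq:G}. A weighted path can do the same, and this gives the spectral Moore bound. For regular $H$, the following is the inequality of \cite[Theorem~2.3]{CKNV16}.

\begin{theorem} \label{thm:moore}
For a real number $c>0$, let $\bs{T}$ be the tridiagonal matrix indexed by $0,\ldots,d$ with upper diagonal $(k,k-1,\ldots,k-1)$, lower diagonal $(1,\ldots,1,c)$, and all row sums $k$. Let $\theta$ be its second-largest eigenvalue. If a graph $H$ of maximum degree at most $k$ satisfies $\mu(H)\geq k-\theta$, then $H$ has at most $v=\beta_{d-1}+\varepsilon_{d-1}/c$ vertices.
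\end{theorem}
\begin{proof}
Let $\bs{W}=\mathrm{diag}(\sigma_0,\ldots,\sigma_{d-1},\varepsilon_{d-1}/c)$, whose trace is $v$. The matrix $\bs{W}(k\bs{I}-\bs{T})$ is symmetric, and its quadratic form is $\sum_{i=0}^{d-1}\varepsilon_i(u_i-u_{i+1})^2$. Hence the eigenvalues of $\bs{T}$ are real, $\theta<k$, and a $\theta$-eigenvector $u$ satisfies $\one^\top\bs{W}u=0$. Put $x_i=\sqrt{\varepsilon_i}(u_i-u_{i+1})$ and
\[
z=u-u_d\one=\sum_{i=0}^{d-1}\frac{x_i}{\sqrt{\varepsilon_i}}\one_{\{0,\ldots,i\}}.
\]
Expanding as in Theorem~\ref{thm:form}, we have
\[
u^\top\bs{W}u=z^\top\bs{W}z-\frac{(\one^\top\bs{W}z)^2}{v}=x^\top\bs{M}_vx.
\]
Therefore $x^\top x=u^\top\bs{W}(k\bs{I}-\bs{T})u=(k-\theta)\,x^\top\bs{M}_vx>0$. The graph $H$ is connected, since $\mu(H)>0$. If it had more than $v$ vertices, then by Theorem~\ref{thm:comp}, \eqref{eq:H} would hold for this $x$ with the first inequality strict. This would give $\mu(H)<k-\theta$, a contradiction.
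\end{proof}

\end{document}
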